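\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Uniqueness of Roe Cartan subalgebras by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of White and Willett that a Roe Cartan subalgebra of a uniform Roe algebra $C^*_u(X)$ is conjugate to $\ell^\infty(X)$ by a unitary in $C^*_u(X)$. The proof needs neither their hypothesis of property A nor co-separability. A single average over a group of signs leads to the conjugating unitary and shows that it belongs to the algebra.
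\end{abstract}

\section{Introduction}

This paper concerns the problem of recovering the diagonal $\ell^\infty(X)$ from the uniform Roe algebra $C^*_u(X)$ of a bounded geometry metric space. The inclusion $\ell^\infty(X)\subseteq C^*_u(X)$ determines $X$ up to bijective coarse equivalence, so this is a strong form of the rigidity problem of \v{S}pakula and Willett \cite{SW}.

The diagonal is a Cartan subalgebra in the sense of Renault \cite{Ren}. White and Willett \cite{WW} found that $C^*_u(X)$ can also contain Cartan subalgebras with other spectra. They therefore singled out the \emph{Roe Cartan} subalgebras: those which are abstractly isomorphic to $\ell^\infty(\N)$, and over which $C^*_u(X)$ is countably generated. Their main result \cite[Theorem E]{WW} says that if $X$ has property A, then every Roe Cartan subalgebra is carried onto $\ell^\infty(X)$ by an inner automorphism. Our purpose is to give an elementary proof, which yields the theorem in the following more general form.

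\begin{introtheorem}\label{main}
Let $X$ be a metric space of bounded geometry, and let $B\subseteq C^*_u(X)$ be a Cartan subalgebra which is $^*$-isomorphic to $\ell^\infty(Y)$ for some set $Y$. Then $uBu^*=\ell^\infty(X)$ for some unitary $u\in C^*_u(X)$.
\end{introtheorem}

The proof in \cite{WW} first builds a second metric space from $B$, and transfers property A to it through nuclearity. It then uses the uniform approximability lemma of Braga and Farah \cite{BF} and operator norm localisation \cite{CTWY,Sako} to construct a quasi-local unitary. This unitary lies in $C^*_u(X)$ by a theorem of \v{S}pakula and J.~Zhang \cite{SZ}, of which Ozawa has since given a more direct proof \cite{Oz}.

Vignati \cite[Theorem B]{Vig} recently removed property A. His proof also works with a second metric space. It uses the coefficient estimates of \cite{BBFKVW}, the identification of the Higson corona with the centre of $C^*_u(X)$ modulo the compacts, and a passage to the non-uniform Roe algebra. T.~Zhang \cite{Zhang} then proved that arbitrary bounded geometry coarse spaces with isomorphic uniform Roe algebras are bijectively coarsely equivalent, using a fourth moment estimate, a paving lemma, and a Murray--von Neumann equivalence in a matrix amplification. Theorem \ref{main} can be deduced by combining these two results with \cite[Section 4]{WW}, so what is new here is the proof rather than the statement.

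\smallskip

We put no metric or coarse structure on $Y$, and we use none of uniform approximability, norm localisation, quasi-locality, Higson coronas or paving. Their place is taken by the following criterion, proved in Section \ref{inner sec}. Here $\|\xi\|_\infty:=\max_{x\in X}|\xi(x)|$ for $\xi\in\ell^2(X)$.

\begin{introtheorem}\label{criterion}
Let $X$ be a metric space of bounded geometry, let $\{\xi_y\}_{y\in Y}$ be an orthonormal basis of $\ell^2(X)$, and let $B$ be the algebra of all bounded operators which are diagonal in this basis. If
$$
B\subseteq C^*_u(X)\quad\text{and}\quad \inf_{y\in Y}\|\xi_y\|_\infty>0,
$$
then $uBu^*=\ell^\infty(X)$ for some unitary $u\in C^*_u(X)$.
\end{introtheorem}

Section \ref{basis sec} checks that the subalgebras in Theorem \ref{main} meet these hypotheses. Beyond basic functional analysis and integration, the proofs of both theorems rely only on Hall's marriage theorem and the Cantor--Schr\"oder--Bernstein construction.

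Several of the ideas have been used before. Reading off a map of spaces from large matrix coefficients goes back to \cite{SW}, and the use of the marriage theorem to \cite{WW}. From T.~Zhang \cite{Zhang} we take the fourth moment computation in Lemma \ref{peak}, and the observation that an invertible approximant gives Hall's condition on both sides. Lorentz and Willett \cite{LW} averaged over diagonal unitaries to show that bounded derivations of $C^*_u(X)$ are inner, controlling the average with the Braga--Farah lemma. Our contribution is to write the identity operator as an average of elements of a suitable $C^*_u(X)$-$B$-bimodule (Lemma \ref{one in M}), and to control this average by dominated convergence alone (Lemma \ref{average}).

\section{Cartan subalgebras and orthonormal bases}\label{basis sec}

In this section we reduce Theorem \ref{main} to Theorem \ref{criterion}. We first fix terminology. Inner products are linear in the second variable, and $\{\delta_x\}_{x\in X}$ is the standard basis of $\ell^2(X)$.

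\begin{definition}
A metric space $(X,d)$ has \emph{bounded geometry} if, for each $r$, the balls of radius $r$ have uniformly bounded finite cardinality. An operator $a\in\mathcal B(\ell^2(X))$ has \emph{propagation at most $r$} if $\langle\delta_{x'},a\delta_x\rangle=0$ whenever $d(x,x')>r$. The \emph{uniform Roe algebra} $C^*_u(X)$ is the norm closure of the operators of finite propagation.
\end{definition}

Such a space $X$ is countable, and $C^*_u(X)$ contains both $\ell^\infty(X)$ and the compact operators.

\begin{definition}
Let $B$ be a maximal abelian $^*$-subalgebra of a unital $C^*$-algebra $A$. An element $n\in A$ is a \emph{normaliser} if $nBn^*\cup n^*Bn\subseteq B$. We call $B$ a \emph{Cartan subalgebra} if the normalisers generate $A$ and there is a faithful conditional expectation $E:A\to B$.
\end{definition}

For the rest of the section $B\subseteq C^*_u(X)$ is as in Theorem \ref{main}. The first lemma is essentially contained in \cite[Sections 2 and 4]{WW}; the isomorphism with $\ell^\infty(Y)$ allows a quick direct proof.

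\begin{lemma}\label{basis}
There is an orthonormal basis $\{\xi_y\}_{y\in Y}$ of $\ell^2(X)$ such that:
\begin{enumerate}[(i)]
\itemsep-.1cm
\item $B$ consists of all bounded operators which are diagonal in this basis;
\item $\inf_{y\in Y}\sup_{z\in Y}|\langle\xi_z,s\xi_y\rangle|>0$ for each unitary $s\in C^*_u(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard elements of $B$ as functions on $Y$, and let $q_y\in B$ be the characteristic function of $\{y\}$, so that $bq_y=b(y)q_y$ for $b\in B$. Any rank one projection under $q_y$ lies in $C^*_u(X)$ and commutes with $B$. It therefore lies in $B$, and so equals $q_y$. Let $\xi_y$ be a unit vector spanning the range of $q_y$. If a rank one projection $e$ were orthogonal to every $q_y$, then $E(e)q_y=E(eq_y)=0$ for all $y$. Thus $E(e)$ would be the zero function, contradicting faithfulness. So $\{\xi_y\}_{y\in Y}$ is an orthonormal basis, and (i) follows from $b\xi_y=b(y)\xi_y$.

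If $n$ is a normaliser, then $nq_yn^*$ is a diagonal operator with range $\C n\xi_y$, so $n\xi_y$ is a scalar multiple of a basis vector. The normalisers are closed under products and adjoints, and hence have dense linear span. Given $s$, choose $N$ such that $s$ is within $1/2$ of a linear combination of $N$ normalisers. For every $y$, the unit vector $s\xi_y$ is then within $1/2$ of the span of at most $N$ basis vectors. One of these satisfies $|\langle\xi_z,s\xi_y\rangle|^2\geq 3/(4N)$, which gives (ii).
\end{proof}

In particular, $Y$ is countable. For a countable set $I$, integrals over $\{\pm1\}^I$ will be taken with respect to the product of the uniform probability measures. For $\lambda\in\ell^1(I)$ we have the familiar bound
\begin{equation}\label{fourth}
\int\Big|\sum_{i\in I}s_i\lambda_i\Big|^4ds\leq 3\Big(\sum_{i\in I}|\lambda_i|^2\Big)^2.
\end{equation}
Indeed, when the fourth power is expanded, a term has non-zero integral only if its four indices agree in pairs, and there are three ways to pair them.

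The next lemma is a version of \cite[Lemma 4.2]{Zhang}.

\begin{lemma}\label{peak}
The basis of Lemma \ref{basis} satisfies $\inf_{y\in Y}\|\xi_y\|_\infty>0$.
\end{lemma}

\begin{proof}
View each $s\in\{\pm1\}^X$ as a unitary in $\ell^\infty(X)$, and set
$$
m(s):=\inf_{y\in Y}\sup_{z\in Y}|\langle\xi_z,s\xi_y\rangle|^4.
$$
This function is measurable as $Y$ is countable, and strictly positive by Lemma \ref{basis} (ii). Fix $y$, and put $\sigma_z:=\sum_{x}|\xi_z(x)|^2|\xi_y(x)|^2$. Then $\sigma_z\leq\|\xi_y\|_\infty^2$, and $\sum_z\sigma_z=1$ by Parseval's identity. Hence \eqref{fourth} gives
$$
0<\int m(s)\,ds\leq\sum_{z\in Y}\int|\langle\xi_z,s\xi_y\rangle|^4\,ds\leq3\sum_{z\in Y}\sigma_z^2\leq3\|\xi_y\|_\infty^2,
$$
and the first integral does not depend on $y$.
\end{proof}

\section{Conjugacy by an inner automorphism}\label{inner sec}

We now prove Theorem \ref{criterion}, and with it Theorem \ref{main}. Let $X$, $\{\xi_y\}_{y\in Y}$ and $B$ be as in Theorem \ref{criterion}, and put $c:=\inf_y\|\xi_y\|_\infty>0$. Choose $f:Y\to X$ with $|\xi_y(f(y))|\geq c$ for all $y$. Since $\sum_y|\xi_y(x)|^2=1$, we have
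\begin{equation}\label{fibre}
|f^{-1}(x)|\leq c^{-2}\quad\text{for all }x\in X.
\end{equation}
For $r\in\N$, consider the weak$^*$-closed subspace
$$
M_r:=\{a\in\mathcal B(\ell^2(X))\mid\langle\delta_x,a\xi_y\rangle=0\text{ whenever }d(x,f(y))>r\},
$$
and let $M$ be the norm closure of $\bigcup_rM_r$. Thus $a\in M_r$ when each $a\xi_y$ is supported within distance $r$ of $f(y)$. Left multiplication by an operator of propagation at most $k\in\N$ takes $M_r$ into $M_{r+k}$. Right multiplication by an element of $B$ preserves $M_r$, as such an element only rescales each $\xi_y$. Therefore
\begin{equation}\label{bimodule}
C^*_u(X)\cdot M\cdot B\subseteq M.
\end{equation}

There are three steps. We show that $M$ is closed under averaging, deduce that $1\in M$, and use this to replace $f$ by a bijection.

\subsubsection*{Step one: averaging}

Recall that a functional on $\mathcal B(\ell^2(X))$ is \emph{normal} if it is weak$^*$-continuous.

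\begin{lemma}\label{average}
Let $(a_g)_{g\in G}$ be a bounded family in $M$, indexed by a probability space $G$, and let $a\in\mathcal B(\ell^2(X))$. Suppose that for every normal functional $\phi$, the function $g\mapsto\phi(a_g)$ is measurable with integral $\phi(a)$. Then $a\in M$.
\end{lemma}

\begin{proof}
As $M_r$ is weak$^*$-closed, the Hahn--Banach theorem identifies $\mathcal B(\ell^2(X))/M_r$ isometrically with the dual of the space of normal functionals vanishing on $M_r$. So there is such a functional $\phi_r$ with $\|\phi_r\|\leq1$ and $\dist(a,M_r)\leq2|\phi_r(a)|$. For each $g$ we have $|\phi_r(a_g)|\leq\dist(a_g,M_r)\to0$ as $r\to\infty$. By dominated convergence,
\[
\dist(a,M_r)\leq2\Big|\int_G\phi_r(a_g)\,dg\Big|\to0.\qedhere
\]
\end{proof}

\subsubsection*{Step two: approximating the identity}

The next lemma is the heart of the proof. Its conclusion is analogous to an approximation theorem of Mart\'inez and Vigolo for unitaries implementing isomorphisms of Roe algebras \cite[Theorem 4.5]{MV}.

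\begin{lemma}\label{one in M}
The identity operator belongs to $M$.
\end{lemma}

\begin{proof}
Define an operator $t$ by
$$
t\xi_y:=\frac{\delta_{f(y)}}{\langle\xi_y,\delta_{f(y)}\rangle}.
$$
It is bounded: for finitely supported $(\lambda_y)$, line \eqref{fibre} and the Cauchy--Schwarz inequality give
$$
\Big\|t\sum_y\lambda_y\xi_y\Big\|^2=\sum_{x\in X}\Big|\sum_{y\in f^{-1}(x)}\frac{\lambda_y}{\langle\xi_y,\delta_x\rangle}\Big|^2\leq c^{-4}\sum_y|\lambda_y|^2.
$$
By construction $t\in M_1$, and $\langle\xi_y,t\xi_y\rangle=1$ for all $y$.

View $g\in\{\pm1\}^Y$ as the unitary $\xi_y\mapsto g_y\xi_y$. Since $g\in B\subseteq C^*_u(X)$, line \eqref{bimodule} shows that $gtg\in M$. For $y,z\in Y$ we have
$$
\int\langle\xi_z,gtg\,\xi_y\rangle\,dg=\langle\xi_z,t\xi_y\rangle\int g_zg_y\,dg=\langle\xi_z,\xi_y\rangle.
$$
The functionals $\langle\xi_z,\cdot\,\xi_y\rangle$ span a norm dense subspace of the normal functionals, and $\|gtg\|=\|t\|$. Hence for every normal $\phi$, the function $g\mapsto\phi(gtg)$ is continuous with integral $\phi(1)$. Lemma \ref{average} now gives $1\in M$.
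\end{proof}

\subsubsection*{Step three: matching the two bases}

We use the marriage theorem in the following form \cite{Hall}. Take a bipartite graph in which all vertices have finite degree. If every finite set $F$ of vertices on one side has at least $|F|$ neighbours, then there is an injection from that side to the other sending each vertex to a neighbour.

\begin{proof}[Proof of Theorem \ref{criterion}]
By Lemma \ref{one in M} there are $r\in\N$ and $a\in M_r$ with $\|1-a\|<1$. In particular, $a$ and $a^*$ are injective. Join $x\in X$ to $y\in Y$ when $d(x,f(y))\leq r$. All degrees are finite, as balls in $X$ and fibres of $f$ are finite. Write $N(F)$ for the set of neighbours of $F$. By the definition of $M_r$,
\begin{align*}
a\big(\operatorname{span}\{\xi_y\mid y\in F\}\big)&\subseteq\operatorname{span}\{\delta_x\mid x\in N(F)\}&&\text{for finite }F\subseteq Y,\\
a^*\big(\operatorname{span}\{\delta_x\mid x\in F\}\big)&\subseteq\operatorname{span}\{\xi_y\mid y\in N(F)\}&&\text{for finite }F\subseteq X.
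\end{align*}
Counting dimensions gives $|F|\leq|N(F)|$ in both cases, so there are injections $X\to Y$ and $Y\to X$ along edges. The Cantor--Schr\"oder--Bernstein construction produces a bijection $h:X\to Y$ which agrees at each point with the first injection or with the inverse of the second. Thus $d(x,f(h(x)))\leq r$ for all $x\in X$.

Define a unitary $w$ by $w\delta_x:=\xi_{h(x)}$, so that $w^*Bw=\ell^\infty(X)$. If $b\in M_k$, then $bw\delta_x=b\xi_{h(x)}$ is supported within distance $k$ of $f(h(x))$, and hence within distance $k+r$ of $x$. So $bw$ has finite propagation, and taking norm limits gives $Mw\subseteq C^*_u(X)$. As $1\in M$, we conclude that $w\in C^*_u(X)$. Take $u:=w^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{basis} (i) and Lemma \ref{peak} verify the hypotheses of Theorem \ref{criterion}.
\end{proof}

\begin{remark}
When $X$ has property A, the second hypothesis of Theorem \ref{criterion} follows from the first. Otherwise there would be distinct $y_1,y_2,\ldots$ with $\sum_n\|\xi_{y_n}\|_\infty^2<\infty$. The projection in $B$ onto the closed span of these vectors has infinite rank, and its matrix is a uniformly convergent sum of functions in $c_0(X\times X)$. But under property A, an element of $C^*_u(X)$ whose matrix lies in $c_0(X\times X)$ is compact \cite[Theorem 1.3]{RW}. So for these spaces, Theorem \ref{main} holds without assuming that the normalisers of $B$ generate $C^*_u(X)$, as Lemma \ref{basis} (i) did not use this.
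\end{remark}

Finally, we recover the rigidity theorem proved in \cite[Corollary 6.13]{WW} under property A, and in \cite[Theorem A]{Vig} in general.

\begin{corollary}
If $X$ and $Y$ are bounded geometry metric spaces and $C^*_u(X)$ is $^*$-isomorphic to $C^*_u(Y)$, then $X$ and $Y$ are bijectively coarsely equivalent.
\end{corollary}

\begin{proof}
As $\ell^\infty(Y)$ is a Cartan subalgebra of $C^*_u(Y)$, Theorem \ref{main} lets us choose an isomorphism $\alpha:C^*_u(Y)\to C^*_u(X)$ taking $\ell^\infty(Y)$ onto $\ell^\infty(X)$. On minimal projections it induces a bijection $\theta:Y\to X$, and matrix entries satisfy $|\alpha(a)_{\theta(y)\theta(z)}|=|a_{yz}|$. Given $r$, let $a\in C^*_u(Y)$ have entries $1$ where $d(y,z)\leq r$, and $0$ elsewhere. For some $k$, the operator $\alpha(a)$ is within $1/2$ of an operator of propagation at most $k$. Hence $d(y,z)\leq r$ implies $d(\theta(y),\theta(z))\leq k$. The same argument applies to $\theta^{-1}$.
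\end{proof}

\begin{thebibliography}{99}
\itemsep0cm

\bibitem{BBFKVW}
F.~Baudier, B.~M.~Braga, I.~Farah, A.~Khukhro, A.~Vignati, and R.~Willett.
Uniform Roe algebras of uniformly locally finite metric spaces are rigid.
\emph{Invent. Math.}, 230:1071--1100, 2022.

\bibitem{BF}
B.~M.~Braga and I.~Farah.
On the rigidity of uniform Roe algebras over uniformly locally finite coarse spaces.
\emph{Trans. Amer. Math. Soc.}, 374:1007--1040, 2021.

\bibitem{CTWY}
X.~Chen, R.~Tessera, X.~Wang, and G.~Yu.
Metric sparsification and operator norm localization.
\emph{Adv. Math.}, 218:1496--1511, 2008.

\bibitem{Hall}
M.~Hall, Jr.
Distinct representatives of subsets.
\emph{Bull. Amer. Math. Soc.}, 54:922--926, 1948.

\bibitem{LW}
M.~Lorentz and R.~Willett.
Bounded derivations on uniform Roe algebras.
arXiv:2002.01532, 2020.

\bibitem{MV}
D.~Mart\'inez and F.~Vigolo.
$C^*$-rigidity of bounded geometry metric spaces.
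arXiv:2501.03128, 2025.

\bibitem{Oz}
N.~Ozawa.
Embeddings of matrix algebras into uniform Roe algebras and quasi-local algebras.
arXiv:2310.03677, 2023.

\bibitem{Ren}
J.~Renault.
Cartan subalgebras in $C^*$-algebras.
\emph{Irish Math. Soc. Bull.}, 61:29--63, 2008.

\bibitem{RW}
J.~Roe and R.~Willett.
Ghostbusting and property A.
\emph{J. Funct. Anal.}, 266:1674--1684, 2014.

\bibitem{Sako}
H.~Sako.
Property A and the operator norm localization property for discrete metric spaces.
\emph{J. Reine Angew. Math.}, 690:207--216, 2014.

\bibitem{SW}
J.~\v{S}pakula and R.~Willett.
On rigidity of Roe algebras.
\emph{Adv. Math.}, 249:289--310, 2013.

\bibitem{SZ}
J.~\v{S}pakula and J.~Zhang.
Quasi-locality and property A.
\emph{J. Funct. Anal.}, 278:108299, 2020.

\bibitem{Vig}
A.~Vignati.
The rigidity problem for uniform Roe algebras.
arXiv:2602.01998, 2026.

\bibitem{WW}
S.~White and R.~Willett.
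Cartan subalgebras in uniform Roe algebras.
\emph{Groups Geom. Dyn.}, 14:949--989, 2020. arXiv:1808.04410.

\bibitem{Zhang}
T.~Zhang.
Isomorphism rigidity of uniform Roe algebras over arbitrary uniformly locally finite coarse spaces.
arXiv:2607.15096, 2026.

\end{thebibliography}

\end{document}
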